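# A short proof that mixing and shear flows suppress blow-up in a non-local semilinear heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Hu, Xu and Zhang proved two global existence theorems for $u_t+v\cdot\nabla u-\Delta u=|u|^p-\int|u|^p$ on $\mathbb T^N$, with $1\le p<1+2/N$. One is for flows with small dissipation time. The other is for strong shear flows, when the average of the data along the flow is small. We deduce both from one contraction estimate that is uniform in $v$. The required linear facts about the flows are also proved here, by a short Arzelà–Ascoli argument. The proof covers all $N\ge2$, all $1\le p<1+4/N$, and every bounded shear profile that is not constant on an interval.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $N\ge2$. A *flow* is a bounded, divergence-free vector field $v(t,x)$ on $(0,\infty)\times\mathbb T^N$. We study
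$$
\partial_tu+v\cdot\nabla u-\Delta u=F(u):=|u|^p-\int_{\mathbb T^N}|u|^p,\qquad u(0)=u_0\in L^2(\mathbb T^N).\tag{1}
$$
A *solution* on $[0,T]$ is a distributional solution in
$$E_T=C([0,T];L^2)\cap L^2(0,T;H^1).$$
Constants are solutions, and every solution conserves its mean. When $v=0$, solutions can blow up in finite time [EJM].

We write $\|\cdot\|$ for the spatial $L^2$ norm and for the corresponding operator norm. Let $L^2_0$ be the mean-zero subspace, and let $P_j$ denote averaging in $x_j$. Let $S_{t,s}$ be the solution operator of $\partial_t\theta+v\cdot\nabla\theta=\Delta\theta$ from time $s$ to time $t$. The *dissipation time* of $v$ is
$$\tau_*(v)=\inf\{t>0:\ \|S_{s+t,s}\|_{L^2_0\to L^2_0}\le\tfrac12\text{ for all }s\ge0\}.$$
A real function $b\in L^\infty(\mathbb T)$ *has no plateau* if there is no interval on which it is a.e. constant.

### Previous results

Feng, Hu, Xu and Zhang [FHXZ] proved the following.

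* **Mixing flows** (Theorems 1.1 and 3.4 there). For $N=2,3$, $1\le p<1+2/N$ and any $u_0$, some flow makes the solution global. Any flow with sufficiently small dissipation time works, and mean-zero solutions then decay at any prescribed exponential rate. The decay estimate is stated for $1<p<1+4/N$, while the local theory requires $p<1+2/N$.
* **Shear flows** (Theorems 1.2 and 4.3 there). For $N=2$, $1\le p<2$ and $\|P_1u_0\|$ small, some shear flow makes the solution global. More precisely, let $u_0\in L^2_0$ and let $b$ have finitely many critical points, each of finite order. Then $v=Ab(x_2)e_1$ works for all $A$ above a threshold depending on $p$, $b$ and $\|u_0\|$, and $u\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1)$.

Their proof begins with a local theory whose lifespan shrinks as $v$ grows, followed by a nonlinear energy identity. The first result then rests on a theorem of Iyer, Xu and Zlatoš [IXZ] and on known constructions of flows with small dissipation time. The second rests on the enhanced dissipation rates of [CDE] and on a long bootstrap, in the style of [BH, CDFM], for the coupled equations of $P_1u$ and $u-P_1u$. I know of no other proof of the shear result.

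### The result

**Theorem.** *Let $N\ge2$, $1\le p<1+4/N$ and $a=1-N(p-1)/4>0$. There are $c,\delta>0$, depending only on $N$ and $p$, such that the following holds for every $R>0$ and every $u_0$ with $\|u_0\|\le R$. Write $m=\int u_0$.*

**(A)** *If $\tau_*(v)<\tau\le1$ and $\tau^aR^{p-1}\le c$, then (1) has a unique global solution, and*
$$\|u(t)-m\|\le3e^{-t/(4\tau)}\|u_0-m\|,\qquad\int_0^\infty\|\nabla u\|^2\,dt<\infty.$$

**(B)** *For every $\tau>0$, some time-periodic flow made of $N$ alternating sine shears has $\tau_*(v)<\tau$.*

**(C)** *Let $b\in L^\infty(\mathbb T)$ have no plateau. There is $A_0=A_0(N,p,b,R)$ such that, if $v=Ab(x_2)e_1$ with $A\ge A_0$ and $\|P_1u_0\|\le\delta$, then (1) has a unique global solution. Moreover, $\|u(t)-m\|\to0$ exponentially and $\int_0^\infty\|\nabla u\|^2\,dt<\infty$.*

Section 5 checks that this contains the results of [FHXZ], with their notions of solution.

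### What is new

The main contribution is the proof. Lemma 1 says that, for a short time independent of $v$, the solution exists and is close to the linear one. A strong shear makes the linear solution small within that time. After that, the small-data case of (A) applies. So the shear is used only once, and no coupled system, bootstrap or enhanced dissipation rate is needed. The wider range of $N$, $p$ and $b$ in (C) comes at no extra cost.

We use only textbook tools: existence for linear parabolic equations, the Gagliardo–Nirenberg, Poincaré and one-dimensional Sobolev inequalities, the contraction principle, and the Arzelà–Ascoli theorem.

Several ideas are borrowed.

* Short-time comparison with the linear equation comes from the theory of quenching [CKR, KZ]; see also [HTZ].
* Iteration over dissipation times, as in (A), is from [IXZ].
* Alternating shears are known to enhance dissipation; see for example [HK].
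* The statement of Lemma 2 is essentially known. The no-plateau condition appears in [CKR, KZ], and for Lipschitz $b$ the lemma follows from the spectral criterion of [CKRZ]; see also [W]. I have not seen the proof given here, although two-point functions are a familiar tool in the study of mixing.

## 2. Local theory, uniformly in the flow

**Lemma 1.** *There is $K=K(N,p)$ with the following property. Let $R>0$ and $0<T\le1$ satisfy*
$$\eta:=KT^aR^{p-1}\le1.$$
*For every flow $v$ and all data $u_0,w_0$ of norm at most $R$, equation (1) has unique solutions $u,w\in E_T$, and*
$$\|u-w\|_E\le2\|u_0-w_0\|,\tag{2}$$
$$\|u(T)-w(T)-S_{T,0}(u_0-w_0)\|\le\eta\|u_0-w_0\|.\tag{3}$$
*Here $\|\theta\|_E^2=\sup_{t\le T}\big(\|\theta(t)\|^2+2\int_0^t\|\nabla\theta\|^2\big)$.*

*Proof.* Write $\|\cdot\|_r$ for the norm of $L^r((0,T)\times\mathbb T^N)$. For $2\le r<2+4/N$, the Gagliardo–Nirenberg inequality reads
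$$\int_{\mathbb T^N}|f|^r\le C\|f\|^{r-\sigma}\|f\|_{H^1}^{\sigma},\qquad\sigma=\frac{N(r-2)}2<2.\tag{4}$$
Hölder's inequality in time then gives
$$\|\theta\|_r^r\le CT^{1-\sigma/2}\|\theta\|_E^r.\tag{5}$$
Take $r=p+1$, with conjugate exponent $r'=r/p$. Then $\|\theta\|_r\le\kappa\|\theta\|_E$, where $\kappa^{p+1}=CT^a$.

Consider the linear problem
$$\partial_t\theta+v\cdot\nabla\theta-\Delta\theta=g,\qquad\theta(0)=f.$$
For $f\in L^2$ and $g\in L^2_{t,x}$, Lions's theorem [LM, Ch. 3] gives a unique solution in $E_T$, which we write as $\theta=Sf+Dg$. It has $\partial_t\theta\in L^2(0,T;H^{-1})$. Since $\operatorname{div}v=0$, its energy identity does not involve $v$:
$$\|\theta(t)\|^2+2\int_0^t\|\nabla\theta\|^2=\|f\|^2+2\int_0^t\!\!\int g\theta.\tag{6}$$
Hence $\|Sf\|_E=\|f\|$. Also $\|Dg\|_E^2\le2\|g\|_{r'}\|Dg\|_r$, so
$$\|Dg\|_E\le2\kappa\|g\|_{r'}.$$
By density, $D$ extends to all $g\in L^{r'}_{t,x}$. The function $Sf+Dg$ still solves the linear problem, and it is the only solution in $E_T$ by uniqueness for $g=0$. Thus the solutions of (1) are exactly the fixed points in $E_T$ of
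$$\Phi(u)=Su_0+DF(u).$$

We have $\big||u|^p-|w|^p\big|\le p(|u|+|w|)^{p-1}|u-w|$, and subtracting the spatial mean at most doubles the $L^{r'}$ norm. So Hölder's inequality gives
$$\|DF(u)-DF(w)\|_E\le4p\,\kappa^{p+1}\big(\|u\|_E+\|w\|_E\big)^{p-1}\|u-w\|_E.\tag{7}$$
For a suitable $K(N,p)$, this says that $u\mapsto DF(u)$ is $\frac\eta2$-Lipschitz on the closed ball of radius $2R$ in $E_T$. Since $F(0)=0$ and $\eta\le1$, the map $\Phi$ is a contraction of that ball into itself. This gives existence. Applying (7) on successive short intervals gives uniqueness in all of $E_T$.

Finally, the two fixed points satisfy
$$\|u-w-S(u_0-w_0)\|_E\le\tfrac\eta2\|u-w\|_E.$$
This gives first (2) and then (3). ∎

The lemma can be applied from any starting time, since a time translate of a flow is a flow.

## 3. A strong shear averages along its streamlines

**Lemma 2.** *Let $b\in L^\infty(\mathbb T)$ have no plateau, let $v=Ab(x_2)e_1$, and fix $T>0$. Then $\|S_{T,0}-e^{T\Delta}P_1\|\to0$ as $A\to\infty$.*

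*Proof.* Expand the linear solution in a Fourier series in all variables except $y=x_2$. The coefficient with index $k$ is $e^{-4\pi^2|k|^2t}f(t,y)$, where
$$\partial_tf+i\beta\,b(y)f=\partial_y^2f,\qquad\beta=2\pi k_1A.\tag{8}$$
The modes with $k_1=0$ give exactly $e^{T\Delta}P_1$. All the others have $|\beta|\ge2\pi A$. So if the lemma fails, Parseval's identity gives $\varepsilon>0$ and solutions $f_n$ of (8) with
$$|\beta_n|\to\infty,\qquad\|f_n(0)\|=1,\qquad\|f_n(T)\|\ge\varepsilon.$$
By the energy identity for (8), $\|f_n(t)\|$ is nonincreasing and $\int_0^T\|f_n\|_{H^1}^2\,dt\le T+\frac12$.

Define
$$H_n(t,y,z)=f_n(t,y)\overline{f_n(t,z)},\qquad G_n(y,z)=\int_0^TH_n(t,y,z)\,dt.$$
Since $H^1(\mathbb T)\subset C^{1/2}(\mathbb T)$, the $G_n$ are bounded in $C^{1/2}(\mathbb T^2)$. By Arzelà–Ascoli, a subsequence converges uniformly to a continuous function $G$. On the diagonal,
$$\int_{\mathbb T}G(y,y)\,dy=\lim_n\int_0^T\|f_n(t)\|^2\,dt\ge T\varepsilon^2.$$
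Hence there is an interval $I$ such that $G$ has no zero in $I\times I$.

By (8) and the product rule,
$$\partial_tH_n+i\beta_n\big(b(y)-b(z)\big)H_n=(\partial_y^2+\partial_z^2)H_n.$$
Test this against $\varphi=e^{2\pi i(jy+lz)}$, with $j,l\in\mathbb Z$, and integrate over $[0,T]$. This uses the product rule only for two Fourier coefficients of $f_n$, which are absolutely continuous in $t$. We obtain
$$|\beta_n|\,\Big|\iint\big(b(y)-b(z)\big)G_n\,\varphi\,dy\,dz\Big|\le2+4\pi^2(j^2+l^2)\sup|G_n|.$$
Divide by $|\beta_n|$ and let $n\to\infty$. Every Fourier coefficient of $(b(y)-b(z))G(y,z)$ vanishes, so this function is zero a.e. Therefore $b(y)=b(z)$ for a.e. $(y,z)\in I\times I$. Thus $b$ is a.e. constant on $I$, a contradiction. ∎

## 4. Proof of the theorem

**Proof of (A).** Set $c=1/(4K)$. Apply Lemma 1 with $T=\tau$ and the constant solution $w\equiv m$, noting that $|m|\le R$. Since $\eta\le\frac14$, (3) gives
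$$\|u(\tau)-m\|\le\big(\tfrac12+\tfrac14\big)\|u_0-m\|.$$
In particular,
$$\|u(\tau)\|^2=m^2+\|u(\tau)-m\|^2\le\|u_0\|^2\le R^2,$$
so the step can be repeated forever. By (2), the energy norm of $u-m$ on $[n\tau,(n+1)\tau]$ is at most $2(3/4)^n\|u_0-m\|$. Both estimates follow, since $\log(4/3)>1/4$. ∎

**Proof of (B).** Let $h=\tau/(3N)$ and $x_{N+1}=x_1$. Put
$$v=A\sin(2\pi x_{j+1})\,e_j\qquad\text{for }(j-1)h\le t<jh,\quad j=1,\dots,N,$$
and extend $v$ periodically in time. Apply Lemma 2 on each of the $N$ intervals, with the coordinates relabelled. As $A\to\infty$,
$$S_{Nh,0}\to e^{Nh\Delta}P_1\cdots P_N$$
in operator norm. The limit vanishes on $L^2_0$, so $\|S_{Nh,0}\|_{L^2_0\to L^2_0}\le\frac12$ for large $A$. Every time interval of length $2Nh$ contains a period $[nNh,(n+1)Nh]$, and every $S_{t,s}$ is a contraction of $L^2_0$. Hence $\tau_*(v)\le2Nh<\tau$. ∎

**Proof of (C).** First let $p>1$, and define $\delta$ by $(3\delta)^{p-1}=c$. By (6) and Poincaré's inequality, every flow has $\|S_{s+t,s}\|_{L^2_0\to L^2_0}\le e^{-4\pi^2t}$, and hence $\tau_*(v)<1$. So (A), with $\tau=1$, applies to every flow and every datum of norm at most $3\delta$. It therefore suffices to reach one time $T$ with $\|u(T)\|\le3\delta$.

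Choose $T=T(N,p,R)\le1$ so small that $\eta\le\min(1,\delta/R)$. By Lemma 2, choose $A_0$ so that $\|S_{T,0}-e^{T\Delta}P_1\|\le\delta/R$ for all $A\ge A_0$. Lemma 1 with $w\equiv0$ shows that $u$ exists on $[0,T]$ and that
$$\|u(T)\|\le\|e^{T\Delta}P_1u_0\|+\|S_{T,0}-e^{T\Delta}P_1\|\,R+\eta R\le3\delta.$$

If $p=1$, the lifespan in Lemma 1 does not depend on $R$, so every solution is global for every flow. Moreover $F(u)\in L^2_{t,x}$ on bounded time intervals. Applying (6) to $u-m$ gives
$$\frac12\frac d{dt}\|u-m\|^2+\|\nabla u\|^2=\int(|u|-|m|)(u-m)\le\|u-m\|^2\le\frac{\|\nabla u\|^2}{4\pi^2}.$$
The remaining claims follow, with any $\delta$ and $A_0$. ∎

## 5. Recovering the statements of [FHXZ]

Let $p<1+2/N$ and $g=F(u)-v\cdot\nabla u$. The mild solution of [FHXZ] is the solution of
$$u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}g(s)\,ds\tag{9}$$
in the class $X_T$ of functions $u\in C([0,T];L^2)$ with $\sup_{0<t\le T}t^{1/2}\|\nabla u(t)\|<\infty$. We check that it coincides with our solution.

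Let $u\in E_T$ solve (1). Applying (5) with $r=2p$, on intervals of length at most one, gives $g\in L^2_{t,x}$. So $\partial_tu\in L^2(0,T;H^{-1})$, which makes $u$ a weak solution in the sense of [FHXZ]. Formula (9) holds by uniqueness for the heat equation. Applying Cauchy–Schwarz to each Fourier mode of the integral in (9) gives
$$\|\nabla u(t)\|\le t^{-1/2}\|u_0\|+\|g\|_{L^2_{t,x}}.$$
Thus $u\in X_T$.

Conversely, let $u\in X_T$ satisfy (9). By (4) with $r=2p$, we have $\|g(t)\|=O(t^{-1/2})$, so $g\in L^1(0,T;L^2)$. Since $\int_0^\infty\|\nabla e^{t\Delta}f\|^2dt\le\frac12\|f\|^2$, Minkowski's inequality in (9) gives $\nabla u\in L^2_{t,x}$. Thus $u\in E_T$, and it solves (1).

The results of [FHXZ] now follow.

* Theorem 1.1 follows from (A) and (B).
* Theorem 3.4, with decay rate $\gamma$, is (A) with $\tau\le1/(4\gamma)$.
* Theorem 1.2 is (C) with $b(y)=\sin2\pi y$.
* Theorem 4.3 is (C) with $m=0$, after rescaling time by $\nu=1/A$. A profile with finitely many critical points has no plateau.

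## 6. Two complements

The proof in [FHXZ] also yields a particular smallness threshold and fast decay of $u-P_1u$. Neither is needed above, but both follow from the same two lemmas.

Let $v=Ab(x_2)e_1$, where $b$ has no plateau, and put $Q=I-P_1$. By uniqueness and translation invariance, a solution with $x_1$-independent datum stays independent of $x_1$. It therefore solves (1) for every $A$.

**Smallness is needed only for the averaged problem.** Let $p>1$, and let $U$ be the solution with datum $P_1u_0$. In (C), the hypothesis $\|P_1u_0\|\le\delta$ can be replaced by the following one, with $A_0$ now depending also on $T_0$:

> For some $T_0>0$, the solution $U$ exists on $[0,T_0]$, satisfies $\|U(t)\|\le R$ there, and has $\|U(T_0)\|\le\delta$.

To see this, let $h$ be a lifespan given by Lemma 1 for the radius $R+1$. Put $n=\lceil T_0/h\rceil$ and $\varepsilon=2^{-n}\min(1,\delta)$. Choose $T<T_0$ small and then $A$ large. By (3) with $w=U$ and Lemma 2,
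$$\|u(T)-U(T)\|\le(\|S_{T,0}Q\|+\eta)R\le\varepsilon.$$
At most $n$ further applications of Lemma 1 carry $u$ to time $T_0$. By (2), each at most doubles $\|u-U\|$, so $\|u-U\|\le\min(1,\delta)$ and $\|u\|\le R+1$ on $[T,T_0]$. Hence $\|u(T_0)\|\le2\delta$, which suffices as in the proof of (C).

This covers the threshold of [FHXZ], where $N=2$, $p<2$ and $m=0$. Put $\mu=4(p-1)/(5-p)$. Their condition implies $C_p\|P_1u_0\|^\mu<\pi^2$, where $C_p$ is a constant for which
$$\int_{\mathbb T}|f|^{p+1}\le\tfrac12\|f'\|^2+C_p\|f\|^{2+\mu}$$
holds for all mean-zero $f$. Then (6) and Poincaré's inequality give $\|U(t)\|\le e^{-\pi^2t}\|P_1u_0\|$. So the hypothesis above holds with $T_0$ depending only on $p$.

**Enhanced decay.** The proof of (C) gives $\|u(t)\|\le M:=2R+6\delta$ for all $t\ge0$ and $A\ge A_0$. Suppose that
$$\tau\le1,\qquad\tau^aM^{p-1}\le c,\qquad\|S_{\tau,0}Q\|\le\tfrac12.$$
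Starting at any time $s$, compare $u$ with the solution $w$ with datum $P_1u(s)$. Since $Qw=0$, (2) and (3) give
$$\sup_{0\le t\le\tau}\|Qu(s+t)\|\le2\|Qu(s)\|,\qquad\|Qu(s+\tau)\|\le\tfrac34\|Qu(s)\|.$$
Hence $\|Qu(t)\|\le3e^{-t/(4\tau)}\|Qu_0\|$. By Lemma 2, $\tau$ can be taken to tend to $0$ as $A\to\infty$. Any quantitative linear rate, such as that of [CDE], passes in this way to the nonlinear equation, up to a constant factor.

## References

[BH] J. Bedrossian, S. He, Suppression of blow-up in Patlak–Keller–Segel via shear flows, *SIAM J. Math. Anal.* 49 (2017), 4722–4766.

[CDE] M. Coti Zelati, M. G. Delgadino, T. M. Elgindi, On the relation between enhanced dissipation timescales and mixing rates, *Comm. Pure Appl. Math.* 73 (2020), 1205–1244.

[CDFM] M. Coti Zelati, M. Dolce, Y. Feng, A. L. Mazzucato, Global existence for the two-dimensional Kuramoto–Sivashinsky equation with a shear flow, arXiv:2103.02971.

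[CKR] P. Constantin, A. Kiselev, L. Ryzhik, Quenching of flames by fluid advection, *Comm. Pure Appl. Math.* 54 (2001), 1320–1342.

[CKRZ] P. Constantin, A. Kiselev, L. Ryzhik, A. Zlatoš, Diffusion and mixing in fluid flow, *Ann. of Math.* 168 (2008), 643–674.

[EJM] A. El Soufi, M. Jazar, R. Monneau, A Gamma-convergence argument for the blow-up of a non-local semilinear parabolic equation with Neumann boundary conditions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 24 (2007), 17–39.

[FHXZ] Y. Feng, B. Hu, X. Xu, Y. Zhang, Global existence of a non-local semilinear parabolic equation with advection and applications to shear flow, arXiv:2107.05081.

[HK] S. He, A. Kiselev, Stirring speeds up chemical reaction, *Nonlinearity* 35 (2022); arXiv:2107.13134.

[HTZ] S. He, E. Tadmor, A. Zlatoš, On the fast spreading scenario, arXiv:2104.00701.

[IXZ] G. Iyer, X. Xu, A. Zlatoš, Convection-induced singularity suppression in the Keller–Segel and other non-linear PDEs, *Trans. Amer. Math. Soc.* 374 (2021); arXiv:1908.01941.

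[KZ] A. Kiselev, A. Zlatoš, Quenching of combustion by shear flows, *Duke Math. J.* 132 (2006), 49–72.

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.

[W] D. Wei, Diffusion and mixing in fluid flow via the resolvent estimate, *Sci. China Math.* 64 (2021), 507–518.
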